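# An elementary proof of the Banakh–Gabriyelyan theorem on the $C_k$-stable closure of metrizable spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banakh and Gabriyelyan proved that the $C_k$-stable closure of the class of (separable) metrizable spaces consists of the spaces that embed into some $C_k(A,B)$, where $A$ is separable metrizable and $B$ is (separable) metrizable. Their proof rests on theorems of Michael, O'Meara and Foged about $k$-networks. We give a short direct proof of both statements at once. The theory of $k$-networks is replaced by a single construction, which describes a function by its values on a countable dense set and a modulus of continuity.

## 1. Introduction

All spaces are regular and $T_1$. We write $C_k(X,Y)$ for the space of continuous maps $X\to Y$ with the compact-open topology. Let $\mathfrak M$ be the class of metrizable spaces and $\mathfrak M_0$ the class of separable metrizable spaces.

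Following [1], a class $\mathcal X$ of spaces is *$C_k$-stable* if

- it is closed under subspaces, homeomorphic images, countable topological sums and countable products, and
- $C_k(X,Y)\in\mathcal X$ whenever $X,Y\in\mathcal X$ and $X$ is Lindelöf.

Let $\mathbf C_k[\mathcal X]$ be the smallest $C_k$-stable class containing $\mathcal X$. Let $\mathbf C_k(\mathcal A,\mathcal B)$ be the class of spaces that embed into $C_k(A,B)$ for some $A\in\mathcal A$ and $B\in\mathcal B$.

**Theorem** (Banakh–Gabriyelyan [1, Theorem 1.3]).
$$\mathbf C_k[\mathfrak M]=\mathbf C_k(\mathfrak M_0,\mathfrak M)\qquad\text{and}\qquad \mathbf C_k[\mathfrak M_0]=\mathbf C_k(\mathfrak M_0,\mathfrak M_0).$$

### The known proof

The only earlier proof I know is the original one [1, §2]. Its main step shows that a Lindelöf subspace of $C_k(A,B)$, with $A\in\mathfrak M_0$ and $B\in\mathfrak M$, is a compact-covering image of a separable metrizable space. (A continuous map is *compact-covering* if every compact subset of its target is the image of a compact set.) This step combines three results.

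1. The space $C_k(A,B)$ is an $\aleph$-space, that is, it has a $\sigma$-locally finite $k$-network. This follows from the function-space theorem of O'Meara [6] and Foged [3], together with the existence of $\sigma$-locally finite bases in metric spaces.
2. A Lindelöf $\aleph$-space is an $\aleph_0$-space, that is, it has a countable $k$-network.
3. Every $\aleph_0$-space is a compact-covering image of a separable metrizable space (Michael [5]).

An embedding lemma from [6] and the exponential law then give the first equality. The second equality is deduced by a further argument. That argument also uses Ascoli's theorem and Michael's theorem that $C_k(X,Y)$ is an $\aleph_0$-space whenever $X$ and $Y$ are.

### What is new

The contribution of this note is a proof that needs none of the results just listed.

- The compact-covering map is given by an explicit formula. Its continuity is a $3\varepsilon$-estimate, and it covers compact sets by a subsequence argument. No networks or locally finite families are constructed, and no base of $B$ is used.
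- One identity between pseudometrics does the work of the embedding lemma and the exponential law.
- The same argument proves both equalities, so the separate treatment of $\mathfrak M_0$ disappears.

The only fact about function spaces that we quote is that the compact-open topology is the topology of uniform convergence on compact sets. Sections 2–4 contain the whole proof.

The plan of verifying $C_k$-stability by means of a compact-covering map is that of [1]. Describing a function by its values on a dense set and a modulus of continuity is a standard device in constructive and computable analysis; see, for example, [7]. Indexing compact sets by a second countable parameter space is also the theme of [2]. No result from these sources is used.

## 2. Uniform convergence on compact sets

We use the following textbook fact [4, Chapter 7, Theorem 11]. Suprema over the empty set are taken to be $0$.

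**(U)** If the topology of $Y$ is generated by an upward directed family $\mathcal P$ of pseudometrics, then the topology of $C_k(X,Y)$ is generated by the pseudometrics $\sup_{x\in K}p(f(x),g(x))$, where $p\in\mathcal P$ and $K\subset X$ is compact.

Equip each metrizable target space $B$ with a compatible metric $d\le 1$. By (U), the topology of $C_k(A,B)$ is generated by the directed family
$$d_C(f,g)=\sup_{a\in C}d(f(a),g(a)),\qquad C\subset A\text{ compact}.$$
It follows that, for sequences,
$$f_n\to f\text{ in }C_k(A,B)\ \text{ and }\ a_n\to a\text{ in }A\quad\Longrightarrow\quad f_n(a_n)\to f(a).\tag{1}$$
Indeed, $C=\{a,a_1,a_2,\dots\}$ is compact, and $d(f_n(a_n),f(a))\le d_C(f_n,f)+d(f(a_n),f(a))\to0$.

## 3. Functions with a modulus of continuity

**Lemma.** *Let $A\in\mathfrak M_0$ and $B\in\mathfrak M$, and let $X\subset C_k(A,B)$ be Lindelöf. Then there are $M\in\mathfrak M_0$ and a continuous compact-covering map $\pi\colon M\to X$.*

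*Proof.* Fix a countable base $\mathcal U$ of nonempty open subsets of $A$. Pick a point $a_U\in U$ for each $U\in\mathcal U$, and let $D$ be the dense set of these points. The restriction $f\mapsto f|_D$ is a continuous injection of $X$ into the metrizable space $B^D$. Its image $X|_D$ is Lindelöf and metrizable, hence separable.

Call $r\in[0,1]^{\mathcal U}$ a *modulus* if, for every $\varepsilon>0$, the sets $U\in\mathcal U$ with $r(U)<\varepsilon$ cover $A$. Put
$$M=\bigl\{(f|_D,r):\ f\in X,\ \ r\text{ is a modulus},\ \ \operatorname{diam}f(U)\le r(U)\text{ for all }U\in\mathcal U\bigr\},$$
and define $\pi(f|_D,r)=f$. As a subspace of $X|_D\times[0,1]^{\mathcal U}$, the space $M$ is separable and metrizable.

*The map $\pi$ is continuous.* Fix $(f|_D,r)\in M$, a compact set $C\subset A$ and $\varepsilon>0$. Cover $C$ by a finite family $\mathcal F\subset\mathcal U$ with $r(U)<\varepsilon$ for all $U\in\mathcal F$. The points $(g|_D,s)\in M$ such that
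$$s(U)<\varepsilon\quad\text{and}\quad d(f(a_U),g(a_U))<\varepsilon\qquad\text{for all }U\in\mathcal F$$
form a neighbourhood of $(f|_D,r)$. For such a point and any $a\in U\in\mathcal F$,
$$d(f(a),g(a))\le r(U)+d(f(a_U),g(a_U))+s(U)<3\varepsilon.$$
Hence $d_C(f,g)\le3\varepsilon$.

*The map $\pi$ is compact-covering.* Let $K\subset X$ be compact. Restriction to $D$ embeds $K$ into $B^D$, so $K$ is metrizable. Put
$$r(U)=\sup_{f\in K}\operatorname{diam}f(U).$$
Suppose that $r$ is not a modulus. Then there are $a\in A$ and $\varepsilon>0$ such that $r(U)\ge\varepsilon$ whenever $a\in U\in\mathcal U$. So there are $f_n\in K$ and sequences $a_n\to a$ and $a_n'\to a$ with $d(f_n(a_n),f_n(a_n'))>\varepsilon/2$. Passing to a subsequence, we may assume that $f_n\to f\in K$. By (1), both $f_n(a_n)$ and $f_n(a_n')$ tend to $f(a)$, a contradiction.

Thus $r$ is a modulus, and $K|_D\times\{r\}$ is a compact subset of $M$ that $\pi$ maps onto $K$. ∎

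## 4. Proof of the Theorem

Let $\mathcal B$ be either $\mathfrak M$ or $\mathfrak M_0$, and put $\mathcal E=\mathbf C_k(\mathfrak M_0,\mathcal B)$. Taking a one-point domain shows that $\mathcal B\subset\mathcal E$. Every space in $\mathfrak M_0$ is a Lindelöf member of $\mathcal B$, so $\mathcal E\subset\mathbf C_k[\mathcal B]$. It therefore suffices to show that $\mathcal E$ is $C_k$-stable. By definition it is closed under subspaces and homeomorphic images.

**Countable products.** Let $X_n\subset C_k(A_n,B_n)$, where $A_n\in\mathfrak M_0$, $B_n\in\mathcal B$, and $n$ ranges over a countable set $I$. Consider the injection
$$\prod_nX_n\to C_k\Bigl(\bigoplus_nA_n,\ \bigoplus_nB_n\Bigr),\qquad (f_n)_n\mapsto\bigoplus_nf_n .$$
The compact subsets of $\bigoplus_nA_n$ are the finite unions of compact subsets of the summands. So uniform convergence on compact sets holds on the sum exactly when it holds on each summand, and the map is an embedding. Since $\bigoplus_nA_n\in\mathfrak M_0$ and $\bigoplus_nB_n\in\mathcal B$, we get $\prod_nX_n\in\mathcal E$.

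**Countable sums.** Discard the empty summands and give $I$ the discrete topology. The space $I\times\prod_nX_n$ belongs to $\mathcal E$ by the previous step. Its slices $\{i\}\times\prod_nX_n$ are open and disjoint, and the $i$-th slice contains a copy of $X_i$. Hence $\bigoplus_nX_n\in\mathcal E$.

**Function spaces.** Let $X\in\mathcal E$ be Lindelöf, and take $\pi\colon M\to X$ from the Lemma. Let $Y\in\mathcal E$, say $Y\subset C_k(A,B)$ with $A\in\mathfrak M_0$ and $B\in\mathcal B$. For $F\in C_k(X,Y)$ define
$$\widehat F\colon M\times A\to B,\qquad \widehat F(m,a)=F(\pi(m))(a).$$
By (1), $\widehat F$ is sequentially continuous. It is therefore continuous, because $M\times A$ is metrizable. For $F,G\in C_k(X,Y)$ and compact sets $P\subset M$ and $C\subset A$,
$$d_{P\times C}(\widehat F,\widehat G)=\sup_{x\in\pi(P)}d_C\bigl(F(x),G(x)\bigr).\tag{2}$$

Every compact subset of $M\times A$ lies in some $P\times C$. So the pseudometrics on the left of (2) generate the topology of $C_k(M\times A,B)$. The sets $\pi(P)$ are exactly the compact subsets of $X$. So, by (U), the pseudometrics on the right generate the topology of $C_k(X,Y)$, and they separate its points.

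Thus $F\mapsto\widehat F$ embeds $C_k(X,Y)$ into $C_k(M\times A,B)$. Since $M\times A\in\mathfrak M_0$, we conclude that $C_k(X,Y)\in\mathcal E$. This proves both equalities. ∎

## 5. A by-product

In [1, Theorem 2.3] the second equality is reached through the following fact. We did not need it, but it also follows quickly from the construction.

**Corollary.** *The class $\mathbf C_k[\mathfrak M_0]$ consists exactly of the Lindelöf members of $\mathbf C_k[\mathfrak M]$.*

*Proof.* By the Theorem, it suffices to consider $X\subset C_k(A,B)$ with $A\in\mathfrak M_0$ and $B\in\mathfrak M$. Let $D$ be as in the proof of the Lemma.

That proof used the Lindelöf property only to see that $X|_D$ is separable, which is automatic if $B$ is separable. In that case $X$ is a continuous image of a separable metrizable space, and so it is Lindelöf.

Conversely, let $X$ be Lindelöf. For each $a\in D$, the set $\{f(a):f\in X\}\subset B$ is Lindelöf, hence separable. The closure $B_0$ of the union of these countably many sets is separable. For $f\in X$ we have $f(A)\subset\overline{f(D)}\subset B_0$. Hence $X\subset C_k(A,B_0)$, and $X\in\mathbf C_k[\mathfrak M_0]$. ∎
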